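\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\rep}{\mathtt{rep}}
\newcommand{\trep}{\mathtt{trep}}
\newcommand{\tiss}{\mathtt{tiss}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Smooth order singularities in dimension at most six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bocklandt, Le Bruyn and Van de Weyer stated that centers of Cayley-Hamilton
smooth orders have $1$, $3$, $10$ and $53$ types of singularities in dimensions
$3$, $4$, $5$ and $6$, and none in lower dimensions. We give a short proof of the
classification, entirely by hand, and find that the last number must be
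corrected: there are $48$ types in dimension $6$. Four of them are non-toric
hypersurfaces. All other types are given by quivers in which at least two arrows
leave every proper non-empty set of vertices, taken up to bijections of arrows
that preserve circulations.
\end{abstract}

\maketitle

\section{Introduction}

The center of a smooth noncommutative algebra need not be smooth. For the smooth
orders of W. Schelter \cite{Schelter} and C. Procesi \cite{ProcesiCH} the central
singularities are governed by quivers, and in low dimensions they can be listed.

A \emph{Cayley-Hamilton algebra} of degree $N$ is a $\C$-algebra $A$ with a trace
$\tr:A\to Z(A)$ such that $\tr(1)=N$ and every element is a root of its formal
characteristic polynomial of degree $N$. It is \emph{smooth} if it is affine and
trace preserving maps out of $A$ lift through nilpotent ideals of such algebras.
By \cite{ProcesiCH}, this means that the scheme $\trep_N A$ of trace preserving
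$N$-dimensional representations is smooth, and $\tr(A)$ is the coordinate ring of
$\tiss_N A=\trep_N A/\!/GL_N$. If moreover the simple representations are dense,
$A$ is a \emph{smooth order} and $\tr(A)$ is its center.

A \emph{setting} $(Q,\alpha)$ is a finite quiver with a positive integer
$\alpha_v$ at each vertex. We regard all loops as marked: $\rep_\alpha Q$ is the
space of $\alpha$-dimensional representations in which every loop has trace zero.
Accordingly, loops at vertices of dimension one are discarded. Put
\[
GL(\alpha)=\prod_v GL_{\alpha_v},\qquad R(Q,\alpha)=\C[\rep_\alpha Q]^{GL(\alpha)}.
\]
Since $M_a(\C)=\mathfrak{sl}_a\oplus\C$, leaving a loop unmarked only adds a free
variable to this ring. The \'etale local description of L. Le Bruyn \cite{LB}
therefore says that the completion of the center of a smooth order at any maximal
ideal has the form
\begin{equation}\label{local}
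\widehat R(Q,\alpha)[[z_1,\dots,z_k]],
\end{equation}
where the hat denotes completion at the origin.

Two complete local $\C$-algebras are \emph{smooth equivalent}, or of the same
\emph{type}, if they become isomorphic after adjoining finitely many power series
variables to each. As in \cite{BLV}, a type is counted only in the first
dimension in which it occurs. We prove the following.

\begin{theorem}\label{main}
Let $d$ be the dimension of the central variety $\tiss_N A$ of a Cayley-Hamilton
smooth order. If $d\le2$, this variety is smooth. For $d=3,4,5,6$ the number of
types of central singularities is exactly $1,3,10,48$ respectively.
\end{theorem}

R. Bocklandt, L. Le Bruyn and G. Van de Weyer \cite[Theorem 1]{BLV} state this
with $53$ in place of $48$. \emph{We do not prove the value $53$; we show that it
is incorrect}, and we prove all their other assertions. The counting convention
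does not explain the difference, as the types of dimension at most $6$ number
$62$ altogether. The list of $53$ is in the long version of \cite{BLV}, which I
have not been able to consult, so I cannot point to the entries responsible. They
must be toric, since our four non-toric types are the types A--D of \cite{BLV}.

The proof in \cite{BLV} lists reduced settings and then separates their
singularities by counting cycles and by comparing the singularities at nearby
points. It also uses the uniqueness of the reduced setting and the
classifications of smooth and of isolated quiver singularities. None of this is
needed here. We reduce further, to quivers whose arrows can be read off from the
singularity. Such a quiver with $d\le6$ has two vertices, is a polygon, or is an
orientation of one of nine graphs.

Several ingredients are borrowed. Vertex removal is due to Bocklandt
\cite{Bocklandt}. The idea of estimating the dimension vertex by vertex, and the
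description of the four non-toric rings by three $2\times2$ matrices, come from
\cite{BLV}. Tight quivers, contraction, and the correspondence between arrows and
facets are due to K. Altmann and D. van Straten \cite{AS}; see also M. Domokos
and D. Jo\'o \cite{DJ}. That a toric singularity determines its monoid goes back
to A. Demushkin \cite{Dem}; see also \cite[Corollary 3.3]{GG}. We include the
short proofs of these facts.

Section~\ref{strategy} reduces the problem to tight quivers and four
hypersurfaces. Section~\ref{separate} decides when two of these have the same
type, section~\ref{list} lists the tight quivers, and section~\ref{result}
completes the proof.

\section{The strategy}\label{strategy}

We use three standard results of invariant theory.
\begin{enumerate}
\item[(I1)] \cite{Procesi76} The $GL(E)$-invariants of linear maps $B:U\to E$,
$X:E\to E$ and $C:E\to W$ are generated by the traces $\tr X^j$ and the entries
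of the $CX^jB$, $j\ge0$.
\item[(I2)] \cite{LP} Quiver invariants are generated by traces along oriented
cycles. If $Q$ is strongly connected and is not a single oriented cycle, and if
for each $v$ both $\sum_{w\to v}\alpha_w$ and $\sum_{v\to w}\alpha_w$ (sums over
arrows, loops included) are at least $\alpha_v$, then $Q$ has simple
representations of dimension $\alpha$.
\item[(I3)] \cite{Weyl} The $SO_3$-invariants of two vectors in $\C^3$ form a
polynomial ring in their three inner products. Those of three vectors are
generated by the Gram matrix $(g_{ij})$ and the determinant $t$, subject only to
$t^2=\det(g_{ij})$.
\end{enumerate}
By (I2), $R(Q,\alpha)$ is the tensor product of the rings of the strongly
connected components, so assume for now that $Q$ is strongly connected. All
isomorphisms below respect the origin.

Let $\ell_v$ be the number of loops at $v$, and put
\[
i_v=\sum_{w\to v,\ w\ne v}\alpha_w,\qquad o_v=\sum_{v\to w,\ w\ne v}\alpha_w .
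\]
The other arrows at $v$ combine into maps $B:U\to E$ and $C:E\to W$, where
$U,E,W$ have dimensions $i_v,\alpha_v,o_v$.

\medskip\noindent
{\bf Vertex removal:} Suppose that $Q$ has at least two vertices. We call $v$
\emph{removable} in two cases.

(a) $\ell_v=0$ and $\min(i_v,o_v)\le\alpha_v$. The entries of $CB$ generate the
$GL(E)$-invariants by (I1), and every map $U\to W$ has the form $CB$. So the
quotient by $GL(E)$ is $\Hom(U,W)$.

(b) $\ell_v=1$ and $\min(i_v,o_v)=1$. Let $X$ be the loop. By (I1) and the
Cayley-Hamilton theorem, the $\tr X^j$ with $2\le j\le\alpha_v$ and the $CX^jB$
with $0\le j<\alpha_v$ generate the invariants. They take arbitrary values: if
$i_v=1$, take for $X$ a companion matrix with cyclic vector $B$, and if $o_v=1$,
transpose. So the quotient is $\C^{\alpha_v-1}\times\Hom(U,W)^{\alpha_v}$.

Each copy of $\Hom(U,W)$ amounts to one new arrow $w\to w'$ for every path
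$w\to v\to w'$. After splitting off the traces of new loops, we see that
$R(Q,\alpha)$ is a polynomial ring over the ring of a strongly connected setting
with one vertex less.

\begin{definition}
A strongly connected setting is \emph{reduced} if it has at least two vertices
and none is removable, or if it has one vertex and at least two loops.
\end{definition}

One vertex with at most one loop gives a polynomial ring. It therefore suffices
to study reduced settings.

A reduced setting is not an oriented cycle, since there a vertex of largest
dimension is removable. So it has simple representations by (I2), and
subtracting scalars from the loops keeps them simple. They form a dense open set
on which the fibers of the quotient map are orbits with stabilizer $\C^*$. Hence
$d=\dim R(Q,\alpha)$ is given by
\begin{equation}\label{dim}
d-1=\sum_v c_v,\qquad c_v=\alpha_v(o_v-\alpha_v)+\ell_v(\alpha_v^2-1).
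\end{equation}

For $0\le\ell\le3$ let $T_\ell$ be the following reduced setting. It has a central
vertex of dimension $2$ with $\ell$ loops, and $3-\ell$ vertices of dimension $1$,
each joined to the center by one arrow in each direction.

\begin{lemma}\label{stars}
Let $(Q,\alpha)$ be reduced, with $d\le6$ and some $\alpha_v\ge2$. Then
$R(Q,\alpha)$ is a polynomial ring or $(Q,\alpha)$ is one of the $T_\ell$.
\end{lemma}

\begin{proof}
Let $v$ have the largest dimension $a\ge2$, and put $\ell=\ell_v$. If $v$ is the
only vertex, then $d=(\ell-1)(a^2-1)$, so $a=2$ and $\ell\in\{2,3\}$. As $GL_2$
acts on $\mathfrak{sl}_2$ through $SO_3$, the case $\ell=2$ gives a polynomial
ring by (I3). The case $\ell=3$ is $T_3$.

Now let there be other vertices $w$, and let $k_w$ be the number of arrows
$w\to v$. Note that $o_w\ge ak_w$ and $c_w>0$. We claim that
\[
c_w\ge k_w\alpha_w,\quad\text{with equality only if }
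k_w\ge1,\ \ell_w=0\text{ and }o_w=\alpha_w+k_w.
\]
This is clear if $k_w=0$, so let $k_w\ge1$. If $\ell_w\ge1$, then $\alpha_w\ge2$
and $c_w\ge\alpha_wo_w-1\ge2k_w\alpha_w-1>k_w\alpha_w$. If $\ell_w=0$, we need
$o_w-\alpha_w\ge k_w$. For $k_w=1$ this holds because $w$ is not removable, and
for $k_w\ge2$ because $o_w-\alpha_w\ge a(k_w-1)\ge k_w$.

Summing the claim and using that $v$ is not removable, we get
\[
d-1\ge c_v+i_v\ge
\begin{cases}
a+(a+1)&\text{if }\ell=0,\\
(2a-1)+2&\text{if }\ell=1,\\
(a^2+a-2)+1&\text{if }\ell\ge2.
\end{cases}
\]
Each bound is at least $5$, so equality holds everywhere. Thus $a=2$, $\ell\le2$,
$i_v=o_v=3-\ell$, and every $w\ne v$ is in the equality case of the claim.

If $\alpha_w=1$, then $2k_w\le o_w=1+k_w$, so $w$ has just one outgoing arrow,
and it ends at $v$. Suppose that $\alpha_w=2$ for some $w\ne v$. As $i_v\le3$,
there is only one such $w$, so all arrows into $w$ start at $v$. As $o_v\le3$,
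there is at most one of them. Then $w$ is removable, a contradiction. So there
are $3-\ell$ vertices $w\ne v$, all of dimension one. Each receives an arrow from
$v$, and only one because $o_v=3-\ell$. This is $T_\ell$.
\end{proof}

We compute the ring $H_\ell$ of $T_\ell$. Let $Y_1,\dots,Y_\ell$ be the loops.
Taking invariants at a vertex of dimension one replaces its two arrows by their
product, which is an arbitrary singular $2\times2$ matrix. Write these products
as $Y_j+y_jI$ with $Y_j$ traceless, for $\ell<j\le3$. With
$g_{ij}=\frac12\tr(Y_iY_j)$, the condition of being singular reads
$g_{jj}=y_j^2$. Since taking invariants is exact, (I3) shows that $H_\ell$ is the
coordinate ring of the six-dimensional hypersurface
\begin{equation}\label{hyper}
t^2=\det\begin{pmatrix}y_1^{e_1}&x_3&x_2\\x_3&y_2^{e_2}&x_1\\x_2&x_1&y_3^{e_3}\end{pmatrix},
\qquad e_j=\begin{cases}1&\text{if }j\le\ell,\\2&\text{if }j>\ell.\end{cases}
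\end{equation}

It remains to treat $\alpha=(1,\dots,1)$. A \emph{circulation} on a quiver $Q$ is
an integer function $x$ on the arrows whose inflow equals its outflow at every
vertex. Let $L_Q$ be the lattice of circulations and $S_Q$ the monoid of
non-negative ones. The invariant monomials are those with exponent in $S_Q$, so
the ring of invariants is $\C[S_Q]$. We allow loops in this notation; each
contributes a factor $\N$ to $S_Q$. If $Q$ is strongly connected, with $n$
vertices and $m$ arrows, it has a strictly positive circulation. Then $S_Q$
generates $L_Q$ and
\[
d=\dim\C[S_Q]=m-n+1.
\]

\medskip\noindent
{\bf Arrow contraction:} Suppose that $a$ is the only arrow leaving some set of
vertices. Let $Q/a$ be obtained by deleting $a$ and identifying its ends.
Forgetting $x_a$ identifies $L_Q$ with $L_{Q/a}$. In any circulation, $x_a$ is
the sum of the values on the arrows entering the set, so $x_a\ge0$ follows from
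the other inequalities. Hence $S_Q\simeq S_{Q/a}$.

\begin{definition}
A quiver is \emph{tight} if it has no loops and at least two arrows leave every
proper non-empty set of vertices. Two tight quivers are \emph{equivalent} if some
bijection between their arrows identifies their lattices of circulations.
\end{definition}

The quiver with one vertex and no arrows is tight and has ring $\C$. Every tight
quiver is equivalent to its opposite.

\begin{proposition}\label{reduce}
For any setting with $\dim R(Q,\alpha)\le6$, the ring $R(Q,\alpha)$ is one of the
$H_\ell$ or a polynomial ring over $\C[S_P]$ for a tight quiver $P$.
\end{proposition}

\begin{proof}
Apply vertex removal and lemma~\ref{stars} to each strongly connected component.
A factor $H_\ell$ uses up all six dimensions. If there is none, every factor is a
polynomial ring over the monoid ring of a strongly connected quiver. Gluing these
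quivers at one vertex gives a strongly connected quiver whose monoid is the
product of theirs. Now contract arrows and delete loops until it is tight.
\end{proof}

\section{Separating singularities}\label{separate}

For a finitely generated submonoid $S$ of $\N^r$, write $X^s$ for the monomials
of $\C[S]$, and $\C[[S]]$ for the completion at the origin, with maximal ideal
$\m$. The next lemma is known \cite{Dem,GG}, and we prove it by the standard
argument with maximal tori.

\begin{lemma}\label{rigid}
If $\C[[S]]\simeq\C[[S']]$, then $S\simeq S'$.
\end{lemma}

\begin{proof}
Let $s_1,\dots,s_g$ be the irreducible elements of $S$. Choose finitely many
relations $\sum u_is_i=\sum v_is_i$, with $u_i,v_i\in\N$, which present the group
$\Z S$. Take $k\ge2$ so large that the monomials $X^{\sum u_is_i}$ are non-zero in
$B=\C[[S]]/\m^k$.

The torus $T=\Hom(\Z S,\C^*)$ acts faithfully on $B$, with distinct weights on its
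basis of monomials. An automorphism of $B$ commuting with $T$ must rescale each
$X^{s_i}$, by scalars which obey the chosen relations. So it lies in $T$. Thus
$T$ is a maximal torus of the linear algebraic group $\operatorname{Aut}B$, and
$S$ is the monoid of characters generated by the weights of $T$ on $\m/\m^2$. As
maximal tori are conjugate, $B$ determines $S$. Finally, one $k$ serves for both
$S$ and $S'$.
\end{proof}

\begin{proposition}\label{toric}
For tight quivers $Q$ and $Q'$, the rings $\C[[S_Q]]$ and $\C[[S_{Q'}]]$ have the
same type if and only if $Q$ and $Q'$ are equivalent. In particular, $\C[[S_Q]]$
is singular when $Q$ has at least two vertices.
\end{proposition}

\begin{proof}
Equivalent quivers have isomorphic monoids. Conversely, suppose that the types
agree. Adjoining variables amounts to adding loops, so lemma~\ref{rigid} gives
$S_P\simeq S_{P'}$, where $P,P'$ are $Q,Q'$ with some loops added.

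Deleting any arrow $a$ leaves $P$ strongly connected, so some element of $S_P$
vanishes on $a$ and nowhere else. Hence the equations $x_a=0$ define distinct
facets of the cone spanned by $S_P$, and these are all the facets. The linear
form $x_a$ is primitive on $L_P$, as it takes the value $1$ on an oriented cycle
through $a$. The isomorphism $L_P\simeq L_{P'}$ must therefore match the
coordinates, that is, it comes from a bijection of arrows. Loops are the arrows
whose unit vectors are circulations, so they correspond to each other. Deleting
them leaves an equivalence of $Q$ and $Q'$.
\end{proof}

\begin{proposition}\label{four}
The rings $\widehat H_0,\dots,\widehat H_3$ are singular, of four different types,
and none has the type of a ring $\C[[S_Q]]$.
\end{proposition}

\begin{proof}
Equation \eqref{hyper} has the form $F_\ell=t^2-\phi_\ell+(\text{order}\ge4)=0$,
where
\[
\phi_\ell=2x_1x_2x_3-\sum_{j\le\ell}y_jx_j^2
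\qquad(\text{plus }y_1y_2y_3\text{ if }\ell=3).
\]
So the origin is singular. The first partial derivatives of $\phi_\ell$ span a
space of dimension $3+\ell$, since each of the $3+\ell$ non-zero ones contains a
monomial $x_ix_j$ occurring in no other.

An isomorphism $\widehat H_\ell[[z_1,\dots,z_k]]\simeq
\widehat H_{\ell'}[[z_1,\dots,z_k]]$ lifts to a formal change of coordinates
taking $F_\ell$ to a unit times $F_{\ell'}$. By the quadratic terms, its linear
part rescales $t$. By the cubic terms modulo $t$, the forms $\phi_\ell$ and
$\phi_{\ell'}$ agree up to a scalar and an invertible linear substitution. Hence
$\ell=\ell'$.

In $\widehat H_\ell[[z_1,\dots,z_k]]$ we have $t\notin\m^2$ and $t^2\in\m^3$. No
ring $\C[[S_Q]]$, with loops allowed, contains such an element. Indeed, if
$h\in\m\setminus\m^2$, then $h$ contains a term $\lambda X^c$ with $\lambda\ne0$
and $c$ an oriented cycle without repeated vertices. Every circulation supported
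on $c$ is a multiple of $c$, so $c+c$ is the only way to write $2c$ as a sum of
two or more non-zero elements of $S_Q$. Thus $h^2$ contains the term
$\lambda^2X^{2c}$, and $h^2\notin\m^3$.
\end{proof}

The cycles of the underlying graph of $Q$ are the minimal supports of non-zero
circulations, and the oriented cycles are those of non-negative ones. So an
equivalence preserves both, as well as $m$, $d$ and $n$. This gives two
invariants which are easy to read off.

For two adjacent vertices, record the unordered pair $\{p,q\}$ of the numbers of
arrows between them in the two directions. The multiset of these pairs is the
\emph{profile} of $Q$. It is invariant because two arrows have the same ends
exactly when they form a cycle, and have opposite directions exactly when that
cycle is oriented. The second invariant is the number $\tau$ of oriented cycles
of length three.

\section{The tight quivers}\label{list}

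Let $Q$ be tight with $n\ge2$ and $d\le6$. Every vertex has at least two outgoing
arrows, so
\begin{equation}\label{range}
2n\le m\le n+5,\qquad 3\le n+1\le d .
\end{equation}
For $n=2$ there are $p\ge q\ge2$ arrows in the two directions, and we denote the
quiver by $pq$.

For $n\ge3$, call $Q$ (or its graph) a \emph{polygon} if the vertices can be
numbered modulo $n$ so that only consecutive ones are joined. This always holds
for $n=3$. We write $(p_1q_1,\dots,p_nq_n)$ for the polygon with $p_i$ arrows
$i\to i+1$ and $q_i$ arrows $i+1\to i$. A function on the arrows is a circulation
exactly when its net flow along side $i$ does not depend on $i$. So the
equivalence class is unchanged if we permute the sides or interchange all $p_i$
with the $q_i$.

\begin{lemma}\label{polygons}
Up to equivalence, the tight quivers with $d\le6$ that have two vertices or are
polygons are the following. There are $1,3,8,20$ of them for $d=3,4,5,6$.
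\[
\begin{array}{c|c|l}
d&n&\\ \hline
3&2&22\\ \hline
4&2&32\\
 &3&(11,11,11),\ (20,20,20)\\ \hline
5&2&42,\ 33\\
 &3&(11,11,21),\ (20,20,30),\ (20,20,21),\ (10,21,21)\\
 &4&(11,11,11,11),\ (20,20,20,20)\\ \hline
6&2&52,\ 43\\
 &3&(11,11,31),\ (11,11,22),\ (11,21,21),\ (11,21,12),\\
 & &(20,20,40),\ (20,20,31),\ (20,20,22),\\
 & &(20,30,30),\ (20,30,21),\ (20,21,21),\\
 & &(10,21,31),\ (10,21,22),\ (00,22,22)\\
 &4&(11,11,11,21),\ (20,20,20,30),\ (20,20,20,21)\\
 &5&(11,11,11,11,11),\ (20,20,20,20,20)
\end{array}
\]
\end{lemma}

\begin{proof}
The case $n=2$ is clear. A proper non-empty set of vertices of a polygon is left
by at least $p_i+q_j$ arrows for some $i\ne j$, and each such sum is attained by
an interval. So tightness means that $p_i+q_j\ge2$ for all $i\ne j$.

Suppose that $\min p_i+\min q_i\ge2$. Up to the interchange, $Q$ is obtained from
$(11,\dots,11)$ or $(20,\dots,20)$ by adding $d-1-n\le2$ arrows along the sides,
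and every such polygon is tight. This gives the entries beginning with $11$ or
$20$.

Otherwise the two minima are attained on the same side, which we may take to be
$10$ or $00$. Tightness then says that all other sides are at least $21$,
respectively $22$, in both entries. So $m\ge3n-2$, respectively $m\ge4n-4$, and
\eqref{range} forces $n=3$. This gives the four entries beginning with $10$ or
$00$.

The profiles of the entries are all different, except for $(11,21,21)$ and
$(11,21,12)$. These have $\tau=5$ and $\tau=4$.
\end{proof}

In the remaining cases $(n,m)$ is $(4,8)$, $(4,9)$ or $(5,10)$, so $m\le2n+1$. The
\emph{excess} of a vertex is its out-degree minus its in-degree. Call $Q$
\emph{balanced} if all excesses are $0$ or $\pm1$. Vertices of even degree then
have excess $0$. A graph is \emph{$4$-edge-connected} if every cut has at least
four edges.

\begin{lemma}\label{balanced}
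A quiver without loops and with $m\le2n+1$ is tight if and only if it is balanced
and its graph is $4$-edge-connected.
\end{lemma}

\begin{proof}
If it is tight, every cut has at least four edges, and all in- and out-degrees
are $2$ or $3$. Conversely, the degrees are at least $4$ and add up to at most
$4n+2$, so at most two are odd. The non-zero excesses, if any, are therefore one
$+1$ and one $-1$. So the numbers of arrows crossing a cut in the two directions
differ by at most one. Their sum is at least four, so both are at least two.
\end{proof}

\begin{lemma}\label{graphs}
The $4$-edge-connected graphs without loops, with $(n,m)=(4,8)$, $(4,9)$ or
$(5,10)$, which are not polygons, are the following. Here $ij$ is an edge between
the vertices $i$ and $j$.
\[
\begin{array}{c|c|l|l|l}
 &d&\text{single edges}&\text{double edges}&\text{triple edge}\\ \hline
G_1&5&13,32,24,41&12,34&\\
G_2&6&13,32,24,41&34&12\\
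G_3&6&13,32,24,41&12,35,54&\\
G_4&6&12,23,13&41,42,43&\\
G_5&6&13,24,14&12,23,34&\\
G_6&6&12&13,32,14,42&\\
G_7&6&12,14&13,32&42\\
G_8&6&23,41,51,52,53,54&12,34&\\
G_9&6&\text{all edges of }K_5&&
\end{array}
\]
\end{lemma}

\begin{proof}
The nine graphs are $4$-edge-connected, as one sees from the cuts around one or
two vertices. We show that there are no others.

Let $n=4$. If all vertices are adjacent, deleting a copy of $K_4$ leaves two or
three edges which meet every vertex. These are two disjoint edges ($G_1$), the
same with one repeated ($G_2$), a star ($G_4$) or a path ($G_5$). Otherwise, say
$3$ and $4$ are not adjacent, so that together they meet at least eight edges. As
the graph is not a polygon, there is an edge $12$. It must be single, and $3$ and
$4$ must have degree four. For $j=3,4$ let $r_j\le2$ be the smaller of the
multiplicities of $1j$ and $j2$. Some cut separating $1$ from $2$ has
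$1+r_3+r_4$ edges. So $r_3+r_4\ge3$, which gives $G_6$ or $G_7$.

Let $n=5$, so that all degrees are four. A $4$-regular $4$-edge-connected graph
on at least three vertices has no edge of multiplicity three or more, since the
cut around its ends would be too small. Suppose that a vertex, say $5$, lies on
two double edges $35$ and $54$. Replacing them by a double edge $34$ gives a
$4$-regular $4$-edge-connected graph on four vertices, in which $34$ is therefore
exactly double. That graph is a polygon or $G_1$, so ours is a polygon or $G_3$.

Otherwise the double edges are disjoint. A vertex has one non-neighbor if it lies
on a double edge, and none if it does not. So the double edges and the non-edges
are two disjoint matchings of the same set of vertices. This set has four
elements ($G_8$) or is empty ($G_9$).
\end{proof}

\begin{lemma}\label{orient}
The graphs $G_1,\dots,G_9$ have respectively $2,4,3,2,5,3,2,4,1$ equivalence
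classes of tight orientations. Orientations of different $G_i$ are not equivalent
to each other or to the quivers of lemma~\ref{polygons}.
\end{lemma}

\begin{proof}
Each $G_i$ has more than $n$ pairs of adjacent vertices, unlike the quivers of
lemma~\ref{polygons}. The edge multiplicities separate the $G_i$, except for
$G_4$ and $G_5$. The single edges form a cycle in $G_4$ but not in $G_5$. This
proves the second statement.

By lemma~\ref{balanced} we have to list the balanced orientations, and we may do
so up to symmetry and reversal of all arrows. An orientation is determined by the
numbers
\[
f_{ij}=\#\{\text{arrows }i\to j\}-\#\{\text{arrows }j\to i\}.
\]
They lie in $\{\pm1\}$, $\{0,\pm2\}$ or $\{\pm1,\pm3\}$ for a single, double or
triple edge, and the excess of $i$ is $\sum_jf_{ij}$. For each graph, the
orientations listed below have different profiles unless we give their values of
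$\tau$.

\smallskip\noindent
{\bf $G_1,G_2,G_3$:} All vertices other than $1$ and $2$ have excess $0$, so
exactly two of the four single arrows leave $\{1,2\}$. Up to exchanging $3$ and
$4$ there are four patterns. They determine the other edges, where for $G_2$ we
use reversal to give vertex $1$ the excess $+1$.
\[
\begin{array}{c|l|c|c}
 &\text{single arrows}&(f_{12},f_{34})\text{ in }G_1&(f_{12},f_{34})\text{ in }G_2\\ \hline
\text{(a)}&1\to3\to2\to4\to1&(0,0)&(1,0)\\
\text{(b)}&4\to1\to3,\quad 4\to2\to3&(0,2)&(1,2)\\
\text{(c)}&1\to3\to2,\quad 1\to4\to2&(-2,0)&(-1,0)\\
\text{(d)}&2\to3\to1,\quad 2\to4\to1&(2,0)&(3,0)
\end{array}
\]
In $G_1$ the quivers (b), (c), (d) are isomorphic, leaving two classes. In $G_3$
the values are those of $G_1$, with $f_{35}=f_{54}$ in place of $f_{34}$. Here (c)
and (d) are isomorphic, leaving three classes. In $G_2$ there are four classes,
since (a) and (c) have $\tau=5$ and $\tau=4$.

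\smallskip\noindent
{\bf $G_4$:} The triangle $123$ is oriented cyclically or transitively. Up to
symmetry $(f_{41},f_{42},f_{43})$ is then $(0,0,0)$ or $(2,0,-2)$. This gives two
classes.

\smallskip\noindent
{\bf $G_5$:} The vertices of odd degree are $2$ and $3$. By reversal let $2$ have
excess $+1$. With $(x,y,z)=(f_{13},f_{24},f_{14})$, being balanced means that
\[
f_{12}=-x-z,\qquad f_{23}=1-x-y-z,\qquad f_{34}=-y-z .
\]
The symmetry $i\mapsto5-i$ followed by reversal exchanges $x$ and $y$, so assume
$x\ge y$. The choice $x=y=z=-1$ gives $f_{23}=4$ and is excluded. The other five
choices give
\[
(f_{12},f_{23},f_{34})=(-2,-2,-2),\ (0,0,0),\ (-2,0,0),\ (0,2,2),\ (0,2,0).
\]
The third and the fifth have $\tau=5$ and $\tau=6$. This gives five classes.

\smallskip\noindent
{\bf $G_6$:} By reversal let $f_{12}=1$. We need $f_{13}=f_{32}$,
$f_{14}=f_{42}$ and $1+f_{13}+f_{14}=\pm1$. Up to exchanging $3$ and $4$, the pair
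$(f_{13},f_{14})$ is $(0,0)$, $(2,-2)$ or $(0,-2)$. This gives three classes.

\smallskip\noindent
{\bf $G_7$:} By reversal let $f_{12}=1$. Then $f_{14}=f_{42}=\pm1$ and
$f_{13}=f_{32}=-1-f_{14}$. This gives two classes.

\smallskip\noindent
{\bf $G_8$:} This is a wheel with hub $5$. The orientation of the rim extends to
a balanced one, uniquely, exactly when cyclically consecutive terms of
$(f_{12},f_{23},f_{34},f_{41})$ differ by $\pm1$. By reversal let $f_{23}=1$. Up
to a half turn of the wheel the solutions are
\[
(0,1,0,-1),\ (0,1,0,1),\ (0,1,2,1),\ (2,1,2,1).
\]
The first two have $\tau=2$ and $\tau=4$. This gives four classes.

\smallskip\noindent
{\bf $G_9$:} Number the vertices so that $5\to1$, $5\to2$, $3\to5$, $4\to5$,
$1\to2$ and $3\to4$. Excess $0$ at the vertices $2,4,3$ forces in turn $2\to3$ and
$2\to4$, then $4\to1$, then $1\to3$. The result is balanced, so there is one
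class.
\end{proof}

\section{The main result}\label{result}

\begin{proof}[Proof of theorem~\ref{main}]
Consider a singular point of the center of a smooth order, where $d\le6$. By
\eqref{local} and proposition~\ref{reduce}, its complete local ring is
$\widehat R[[z_1,\dots,z_k]]$, where $R$ is some $H_\ell$, or $R=\C[S_Q]$ for a
tight quiver $Q$ with at least two vertices. We have $\dim R\ge3$ by
\eqref{hyper} and \eqref{range}, so there are no singular points if $d\le2$.

By lemmas~\ref{polygons}, \ref{graphs} and \ref{orient}, the ring $R$ is
isomorphic to one of those counted in the following table.
\[
\begin{array}{l|cccc}
\dim R&3&4&5&6\\ \hline
\text{two vertices and polygons}&1&3&8&20\\
\text{orientations of }G_1,\dots,G_9&0&0&2&24\\
H_0,\dots,H_3&0&0&0&4\\ \hline
\text{total}&1&3&10&48
\end{array}
\]
This already excludes the value $53$. By propositions~\ref{toric} and \ref{four},
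these rings are singular and of pairwise different types. In particular, the type
of $R$ cannot occur in a dimension below $\dim R$.

It remains to realize each $R$ as the center of a smooth order. We have
$R=R(Q,\alpha)$ for a reduced setting, namely a tight quiver with
$\alpha=(1,\dots,1)$ or some $T_\ell$. Put $N=\sum\alpha_v$. Let $A$ be the
universal Cayley-Hamilton algebra of degree $N$ generated, as an algebra with
trace, by the path algebra $\C Q$, subject to the conditions that the idempotent
at $v$ has trace $\alpha_v$ and that every loop has trace zero. By the universal
property,
\[
\trep_N A=GL_N\times^{GL(\alpha)}\rep_\alpha Q .
\]
This scheme is smooth, and its simple representations are dense because the
setting is reduced. So $A$ is a smooth order by \cite{ProcesiCH}, and its center
is $\C[\trep_N A]^{GL_N}=R$.
\end{proof}

The type in dimension three is that of the quiver $22$, the conifold
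$\C[[x,y,u,v]]/(xy-uv)$.

\end{document}
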